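\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cn}{\mathrm c}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\Id}{\mathbb I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\zero}{\mathbf 0}
\newcommand{\lmin}{\lambda_{\min}}

\title{Sharp Clustering Probabilities for\\ Stochastically Generated Matrix Product States}
\author{Claude}
\date{Autonomous unpublished manuscript}

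\begin{document}
\maketitle

\begin{abstract}
We study matrix product states (MPS) whose local tensors form a strictly stationary sequence, under the positivity assumptions of Pathirana and Werner.
We show that the projective contraction exponent $\kappa$ is exactly the almost-sure inverse correlation length.
For every strongly mixing ensemble, correlations across $n$ sites decay at any rate $\lambda<\kappa$, outside an event whose probability is exponentially small in a regularized harmonic mean of $\ln(1/\alpha_1),\dots,\ln(1/\alpha_n)$.
This probability is exponentially small in $n$ when $\sum_n1/\ln(1/\alpha_n)<\infty$.
For regularly varying profiles of positive index for which the series diverges, we determine the worst-case exponent, including its constant.
For example, under $\beta_n\le e^{-cn}$ the optimal bound on the failure probability is $\exp\{-(c-o(1))(1-\lambda/\kappa)\,n/\log_2n\}$.
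The matching ensembles use two tensors of bond dimension two.
They show that exponentially mixing disorder can have a finite typical correlation length and an infinite averaged one.
They also show that a logarithmic loss in Bernstein's inequality for exponentially mixing sequences is unavoidable.
\end{abstract}

\section{Introduction}

\subsection{Random Matrix Product States}

Correlations in a primitive translation-invariant MPS decay exponentially, at a rate given by the spectrum of one transfer operator \cite{FNW}.
With random tensors there are two questions: how fast correlations decay in a typical sample, and how likely a sample is to violate that decay at a given distance.
Lancien and P\'erez-Garc\'ia \cite{LP} studied homogeneous Gaussian tensors, and Movassagh and Schenker \cite{MS} proved almost-sure exponential clustering for ergodic sequences.

The closest earlier work is that of Pathirana and Werner \cite{PW}, who treat strictly stationary sequences and relate the second question to the mixing coefficients of the disorder.
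At distance $n$ they obtain the following bounds.
\begin{center}
\begin{tabular}{lll}
Disorder & Two-point function & Failure probability\\ \hline
i.i.d. & $Ce^{-cn}$ & $e^{-cn}$\\
$\rho_n\to0$ & $C_pn^{-p}$, any $p$ & $n^{-p}$\\
$\rho_n\le Ce^{-cn^\gamma}$ & $C'e^{-c'n^{\gamma'}}$, any $\gamma'<\gamma$ & $e^{-c'n^{\gamma'}}$\\
$\beta_n\le Ce^{-cn}$ & $C'e^{-c'n}$ & $e^{-c'n/(\ln n\ln\ln n)}$
\end{tabular}
\end{center}
For trace-preserving transfer maps, Pathirana \cite{Pat} has since replaced strict positivity by negativity of a trace-Dobrushin exponent.
His bounds in expectation are superpolynomial under $\rho$-mixing and exponential under $\varphi$- or $\psi$-mixing.
These upper bounds do not decide whether a loss relative to the i.i.d.\ case is necessary under $\rho$-, $\beta$- or $\alpha$-mixing.

On the probabilistic side, Merlev\`ede, Peligrad and Rio bound deviations of order $n$ of bounded sums.
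They obtain $e^{-c'n/\ln n}$ under exponential $\alpha$-mixing \cite[Corollary 12]{MPR09}, and $e^{-c'n^\gamma}$ under $\alpha_n\le e^{-cn^\gamma}$ with $\gamma<1$ \cite{MPR11}.
Combined with the blocking argument of \cite{PW}, these results would already give upper bounds of those two orders for MPS, with unspecified constants.
Bryc and Dembo \cite{BD} prove a large deviation principle when $\alpha_n\le e^{-n(\ln n)^{1+\delta}}$.

Our contributions are the exact almost-sure rate, one bound valid for every mixing profile, the optimal constants, and matching examples.
The examples are the main new ingredient.
We know of no earlier bounded, exponentially mixing sequence whose deviations of order $n$ have probability $e^{-O(n/\ln n)}$.

\subsection{Stochastically Generated MPS}

\paragraph{The Random Model}
Let $\M_D$ be the $D\times D$ complex matrices, and let $\cA_n=(A^{(n)}_1,\dots,A^{(n)}_d)\in\M_D^d$, $n\in\Z$, be strictly stationary.
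The periodic MPS on $[-N,N]$ is
\[
|\Psi_N\rangle=\sum_{p_{-N},\dots,p_N}\tr\bigl[A^{(N)}_{p_N}\cdots A^{(-N)}_{p_{-N}}\bigr]\,|p_{-N},\dots,p_N\rangle .
\]
We study its correlations after taking $N\to\infty$.

\paragraph{Preview of Results (informal)}
The almost-sure correlation length is exactly $1/\kappa$, where $\kappa$ is the contraction exponent of the transfer maps.
Fix $\lambda<\kappa$ and consider the probability that some correlation across $n$ sites exceeds $e^{-\lambda n}$.
\begin{itemize}
\item \textbf{Fast mixing.} It is exponentially small if $\sum_n1/\ln(1/\alpha_n)<\infty$. This condition cannot be weakened among regularly varying profiles.
\item \textbf{Exponential and stretched-exponential mixing.} Its worst-case exponent is of order $n/\ln n$ and $n^\gamma$, respectively. We find the constant in both cases.
\item \textbf{$\rho$-mixing without a rate.} It is smaller than every power of $1/n$.
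\end{itemize}

\subsection{Transfer Operators and Mixing Coefficients}

A \emph{state} on $\M_D$ is a positive semidefinite matrix of trace one.
An \emph{observable} is a Hermitian operator on finitely many physical sites, and $\|\cdot\|$ is its operator norm.
Adjoints of maps on $\M_D$ are taken in the Hilbert--Schmidt inner product.
Put
\[
\phi_n(X)=\sum_pA_p^{(n)}XA_p^{(n)\dagger},\qquad \Phi_{[a,b]}=\phi_b\circ\dots\circ\phi_a .
\]
The Kraus operators of $\Phi_{[a,b]}$ are $K_{\mathbf p}=A^{(b)}_{p_b}\cdots A^{(a)}_{p_a}$.
An operator $O$ on the sites $[a,b]$ has transfer map $\cO(X)=\sum_{\mathbf p,\mathbf q}O_{\mathbf p\mathbf q}K_{\mathbf q}XK_{\mathbf p}^\dagger$, which is completely positive if $O\ge0$.

For nonzero $R,R'\ge0$ let $m(R,R')=\sup\{s\ge0:sR'\le R\}$ and $\mu(R,R')=m(R,R')m(R',R)$.
The number $\mu(R,R')$ is unchanged when either argument is rescaled.
The contraction coefficient of a positive map $\Phi$ that annihilates no state is
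\[
\cn(\Phi)=\sup_{X,X'\text{ states}}\frac{1-\mu(\Phi(X),\Phi(X'))}{1+\mu(\Phi(X),\Phi(X'))}\in[0,1].
\]
It satisfies $\cn(\Phi\circ\Phi')\le\cn(\Phi)\cn(\Phi')$ \cite{MS}.

The mixing coefficients compare $\sigma(\cA_i:i\le0)$ with $\sigma(\cA_i:i\ge n)$; see \cite{Bra}.
The coefficient $\alpha_n$ is the supremum of $|\Pr(E\cap E')-\Pr(E)\Pr(E')|$ over events in these two $\sigma$-algebras.
The coefficient $\beta_n$ is the supremum of $\frac12\sum_{i,j}|\Pr(E_i\cap E'_j)-\Pr(E_i)\Pr(E'_j)|$ over finite partitions.
The coefficient $\rho_n$ is the maximal correlation of square-integrable functions.
All three are nonincreasing, and $\alpha_n\le\min\{\frac14,\beta_n,\rho_n\}$.
We write
\[
\tau_n=\min\{\alpha_n,\rho_n^2\}.
\]
Since $\rho\sqrt x\le x+\rho^2/4$, events $E,E'$ as above satisfy
\begin{equation}\label{eq:decouple}
\Pr(E\cap E')\le2\Pr(E)\Pr(E')+\tau_n .
\end{equation}

\section{Main Results}

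We work throughout under the two assumptions of \cite{PW}.

\begin{assumption}\label{as1}
Almost surely, $\phi_0(X)\ne0$ and $\phi_0^\dagger(X)\ne0$ for every state $X$.
\end{assumption}

\begin{assumption}\label{as2}
Almost surely, some $\Phi_{[0,n]}$ maps every state to a positive definite matrix.
\end{assumption}

The next lemma collects what we import from that paper.

\begin{lemma}[{\cite[Theorem A and Appendix A]{PW}}]\label{lem:PW}
There are positive definite random states $Z_n,Z'_n$, depending shift-equivariantly on the tensors, and a shift-invariant random variable $\kappa\in(0,\infty]$, with the following properties almost surely.
\begin{enumerate}
\item[(A)] $Z_n$ is proportional to $\phi_n(Z_{n-1})$, and $Z'_n$ is proportional to $\phi_n^\dagger(Z'_{n+1})$.
\item[(B)] For each $x\in\Z$, both $\frac1n\ln\cn(\Phi_{[x+1,x+n]})$ and $\frac1n\ln\cn(\Phi_{[x-n+1,x]})$ tend to $-\kappa$.
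\item[(C)] The map $\Phi_{[a,b]}/\tr[\Phi_{[a,b]}^\dagger(\Id)]$ is within $8\cn(\Phi_{[a,b]})$ of $X\mapsto\tr[Z'_aX]Z_b$ in the induced trace norm.
\item[(D)] For every observable $O$ on $[a,b]$,
\[
\cT(O):=\lim_{N\to\infty}\frac{\langle\Psi_N|O|\Psi_N\rangle}{\langle\Psi_N|\Psi_N\rangle}
=\frac{\tr[Z'_{b+1}\cO(Z_{a-1})]}{\tr[Z'_{b+1}\Phi_{[a,b]}(Z_{a-1})]} .
\]
\end{enumerate}
\end{lemma}

We measure correlations across $n$ sites by
\[
F_n=\sup_{O,O'}|\cT(OO')-\cT(O)\cT(O')|,
\]
where $O$ and $O'$ are observables of norm at most one supported in $(-\infty,0]$ and $[n+1,\infty)$.
Thus $F_n$ dominates every normalized two-point function between the sites $0$ and $n+1$.
By stationarity, the position of the gap plays no role.

\begin{thm}\label{thmA}
Almost surely, $F_n\le\cn(\Phi_{[1,n]})$ for every $n\ge1$, and $\lim_{n\to\infty}\frac1n\ln F_n=-\kappa$.
\end{thm}

The inequality is proved in \cite{PW} for single-site observables, with an extra factor $8D$.
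The matching lower bound needs no mixing or integrability hypothesis.

\subsection{Optimal Bounds with High Probability}

If $\alpha_n\to0$, the tensor sequence is ergodic and $\kappa$ is deterministic.
We read $\lambda/\kappa$ as $0$ if $\kappa=\infty$.
For $g$ with values in $(0,\infty]$ on the positive integers, set
\[
H_n[g]=\frac{n}{1+\sum_{k=1}^n1/g(k)} .
\]

\paragraph{Arbitrary Mixing Profiles}
The first estimate makes no regularity assumption.

\begin{thm}\label{thmB}
Suppose $\alpha_n\to0$, and let $g_*(n)=\ln(1/\tau_n)$.
For each $\lambda\in(0,\kappa)$ there are $C,c>0$ such that
\[
\Pr\{F_n>e^{-\lambda n}\}\le Ce^{-cH_n[g_*]}\qquad(n\ge1).
\]
In particular, this probability is exponentially small if $\sum_n1/\ln(1/\alpha_n)<\infty$.
If $\rho_n\to0$, it is also $O(n^{-p})$ for every $p$.
\end{thm}

\paragraph{Regular Mixing Profiles}
Call $g:[0,\infty)\to[0,\infty)$ a \emph{regular profile of index} $\gamma\in(0,1]$ if it is an increasing bijection, $g(sx)/g(x)\to s^\gamma$ as $x\to\infty$ for each $s>0$, and $\sum_k1/g(k)=\infty$.
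The last condition is automatic for $\gamma<1$, and it says that $H_n[g]=o(n)$.
Define
\[
a_\gamma=\frac{(1-2^{1-1/\gamma})^\gamma}{1-\gamma}\quad(\gamma<1),\qquad a_1=\ln2 .
\]

\begin{thm}\label{thmC}
Let $g$ be a regular profile of index $\gamma$, and suppose $\tau_n\le e^{-g(n)}$ for all large $n$.
Then for every $\lambda\in(0,\kappa)$,
\[
\limsup_{n\to\infty}\frac{\ln\Pr\{F_n>e^{-\lambda n}\}}{H_n[g]}\le-a_\gamma\Bigl(1-\frac\lambda\kappa\Bigr)^\gamma,
\qquad
\limsup_{n\to\infty}\frac{\ln\E F_n}{H_n[g]}\le-a_\gamma .
\]
\end{thm}

Neither constant can be improved.

\begin{thm}\label{thmD}
Let $g$ be a regular profile of index $\gamma$, and let $\epsilon>0$.
There is a stationary sequence of tensors with $d=4$ and $D=2$, taking two values and satisfying Assumptions~\ref{as1} and~\ref{as2}, whose transfer maps are trace preserving and for which $\kappa<\infty$ and
\[
\beta_n\le e^{-g(n)},\qquad\rho_n\le e^{-(1-2^{-\gamma})g(n)}\qquad(n\ge1).
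\]
Moreover, there is a fixed single-site observable $O$ of norm one such that $f_n=|\cT(O_0O_{n+1})-\cT(O_0)\cT(O_{n+1})|$ satisfies, for every $\lambda\in(0,\kappa)$,
\[
\liminf_{n\to\infty}\frac{\ln\Pr\{f_n>e^{-\lambda n}\}}{H_n[g]}\ge-(1+\epsilon)a_\gamma\Bigl(1-\frac\lambda\kappa\Bigr)^\gamma,
\qquad
\liminf_{n\to\infty}\frac{\ln\E f_n}{H_n[g]}\ge-(1+\epsilon)a_\gamma .
\]
\end{thm}

Evaluating $H_n[g]$ gives the following cases.
For the second row, take $g(n)=2cn$ in both theorems.

\begin{cor}\label{cor:table}
Under each hypothesis below, $\Pr\{F_n>e^{-\lambda n}\}\le e^{-(1-o(1))I_n}$ for every $\lambda\in(0,\kappa)$.
In each row the assertion becomes false if $I_n$ is multiplied by a constant larger than one.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
Hypothesis for large $n$ & $I_n$\\ \hline
$\alpha_n$ or $\beta_n\le e^{-cn}$ & $c(1-\lambda/\kappa)\,n/\log_2n$\\
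$\rho_n\le e^{-cn}$ & $2c(1-\lambda/\kappa)\,n/\log_2n$\\
$\alpha_n$ or $\beta_n\le e^{-cn^\gamma}$, $0<\gamma<1$ & $c\bigl[(1-2^{1-1/\gamma})(1-\lambda/\kappa)\,n\bigr]^\gamma$\\
$\alpha_n$ or $\beta_n\le e^{-cn\ln n}$ & $c(1-\lambda/\kappa)\,n/\log_2\ln n$
\end{tabular}
\end{center}
\end{cor}

In the examples of Theorem~\ref{thmD}, $\frac1n\ln\E f_n\to0$ although $\kappa>0$.
Exponential decay of averaged correlations therefore fails in general, even when $\rho_n$ and $\beta_n$ are both $O(e^{-n\ln n})$.

\section{Proof of Theorem~\ref{thmA}}

Write $\Phi=\Phi_{[1,n]}$.
For observables $O$ on $[a,0]$ and $O'$ on $[n+1,b]$, define
\[
x(O)=\frac{\cO(Z_{a-1})}{\tr[\Phi_{[a,0]}(Z_{a-1})]},\qquad
y(O')=\frac{\cO'^\dagger(Z'_{b+1})}{\tr[\Phi^\dagger_{[n+1,b]}(Z'_{b+1})]},\qquad
B(X,Y)=\frac{\tr[Y\Phi(X)]}{\tr[Z'_{n+1}\Phi(Z_0)]}.
\]
Parts (A) and (D) of Lemma~\ref{lem:PW} give
\begin{equation}\label{eq:bilinear}
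x(\Id)=Z_0,\qquad y(\Id)=Z'_{n+1},\qquad\cT(OO')=B(x(O),y(O')).
\end{equation}

\subsection{The Upper Bound}

Let $\|O\|,\|O'\|\le1$, and put $O_\pm=(\Id\pm O)/2$ and $O'_\pm=(\Id\pm O')/2$.
The four numbers $p_{ij}=B(x(O_i),y(O'_j))$ are nonnegative and sum to one.
With $v=p_{++}p_{--}$ and $v'=p_{+-}p_{-+}$, we have
\[
\cT(OO')-\cT(O)\cT(O')=4(v-v'),\qquad v+v'\le\tfrac14 .
\]
If $x(O_+)$ or $x(O_-)$ vanishes, then $v=v'=0$.
Otherwise let $R_\pm=\Phi(x(O_\pm))$ and $\mu=\mu(R_+,R_-)$.
The inequalities $R_\pm\ge m(R_\pm,R_\mp)R_\mp$ give $v\ge\mu v'$ and $v'\ge\mu v$.
Hence
\[
4|v-v'|\le4\,\frac{1-\mu}{1+\mu}(v+v')\le\cn(\Phi).
\]
Thus $F_n\le\cn(\Phi_{[1,n]})$, and $\limsup\frac1n\ln F_n\le-\kappa$ by Lemma~\ref{lem:PW}(B).

\subsection{The Lower Bound}

We shall use the following observation.
Suppose that $Z>0$, that $r\ge0$, and that each state $X$ admits a scalar $w(X)>0$ with
\begin{equation}\label{eq:sandwich}
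(1-r)w(X)Z\le\Phi(X)\le(1+r)w(X)Z .
\end{equation}
Then $\cn(\Phi)\le2r$.
This is trivial for $r\ge1$.
For $r<1$, any two outputs have $\mu\ge(1-r)^2/(1+r)^2$, which gives $\cn(\Phi)\le2r/(1+r^2)$.

\medskip\noindent\emph{Step 1: observables reach every bond matrix.}
That eventual strict positivity implies injectivity is shown for ergodic MPS in \cite[Appendix A]{EMRS}.
Here is a short argument in our setting.
The Choi matrix of $X\mapsto\tr[Z'_aX]Z_0$ is $(Z'_a)^T\otimes Z_0$.
By Poincar\'e recurrence, $\limsup_{a\to-\infty}\lmin(Z'_a)>0$ almost surely.
By Lemma~\ref{lem:PW}(B) and (C), some $\Phi_{[a,0]}$ therefore has a positive definite Choi matrix, so its Kraus operators span $\M_D$.

Take the shortest such interval $[a,0]$.
Since $Z_{a-1}$ is invertible, $x$ maps the observables on $[a,0]$ onto the Hermitian matrices.
The Moore--Penrose right inverse supplies a finite random variable $U$ such that every state equals $x(O)$ for some $\|O\|\le U$.
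The same argument to the right of $n$ supplies a finite $V_n$ such that every state equals $y(O')$ for some $\|O'\|\le V_n$.
The sequence $(V_n)$ is shift-equivariant.

\medskip\noindent\emph{Step 2: correlations control the contraction coefficient.}
By \eqref{eq:bilinear}, all states $X,Y$ satisfy
\[
|B(X,Y)-B(X,Z'_{n+1})B(Z_0,Y)|\le UV_nF_n .
\]
By Lemma~\ref{lem:PW}(A),
\[
B(X,Z'_{n+1})=\frac{\tr[Z'_1X]}{\tr[Z'_1Z_0]}\ge\lmin(Z'_1),\qquad
B(Z_0,Y)=\frac{\tr[YZ_n]}{\tr[Z'_{n+1}Z_n]}\ge\lmin(Z_n).
\]
Put $U'=U/\lmin(Z'_1)$ and $V'_n=V_n/\lmin(Z_n)$.
Since $Y$ is arbitrary, \eqref{eq:sandwich} holds with $Z=Z_n$ and $r=U'V'_nF_n$.
Consequently $\cn(\Phi_{[1,n]})\le2U'V'_nF_n$.

\medskip\noindent\emph{Step 3: removing the prefactor.}
The sequence $(V'_n)$ is stationary and finite.
By Birkhoff's theorem, there is almost surely an integer $R$ for which $\{j\ge1:V'_j\le R\}$ has positive density.
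Let $n'$ be the first element of this set with $n'\ge n$, so that $n'/n\to1$.
Since $F_n$ is nonincreasing,
\[
F_n\ge F_{n'}\ge\frac{\cn(\Phi_{[1,n']})}{2U'R}.
\]
Lemma~\ref{lem:PW}(B) now gives $\liminf\frac1n\ln F_n\ge-\kappa$. \qed

\section{Upper Bounds under Decaying Stochastic Correlations}\label{sec:upper}

In this section we prove Theorems~\ref{thmB} and~\ref{thmC}, assuming $\alpha_n\to0$.
For $t\ge1$ define
\[
Q(t)=\min\{m\ge1:\tau_m\le e^{-t}/8\},\qquad
\cL(t)=\sum_{j\ge0:\,2^j\le t}2^jQ(t/2^j).
\]
Thus $\cL(t)$ is the total gap length of a Cantor-type set with $2^j$ gaps of length $Q(t/2^j)$.
Decoupling along Cantor sets is an idea of \cite{MPR09,MPR11}.
There the set is fixed in advance.
We choose it inside the random set of poorly contracting blocks, which yields the optimal constant.

\subsection{Counting Poorly Contracting Blocks}

\begin{lemma}\label{lem:count}
Let $s>0$, let $J\ge0$ and $\ell\ge1$ be integers, and let $E_1,\dots,E_N$ be events.
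Suppose that $E_i$ depends only on the tensors in $((i-1)\ell,i\ell]$ and that $\Pr(E_i)\le e^{-s}/4$.
Let $r_1,\dots,r_J$ be positive integers with $\tau_{r_j\ell}\le e^{-2^js}/8$.
Define $m_0=1$ and $m_j=2m_{j-1}+r_j$.
Then
\[
\Pr\{\text{at least $m_J$ of the $E_i$ occur}\}\le\binom N{2^J}e^{-2^Js}.
\]
\end{lemma}

\begin{proof}
A $0$-set is a single index.
A $j$-set is the union of two $(j-1)$-sets, one lying to the left of the other with at least $r_j$ integers between them.
Any set of $m_j$ indices contains a $j$-set: discard its middle $r_j$ elements and apply induction to both sides.

For a $j$-set $S$ we have $\Pr(\bigcap_{i\in S}E_i)\le e^{-2^js}/4$.
This is assumed for $j=0$.
The inductive step follows from \eqref{eq:decouple}, because
\[
2\bigl(e^{-2^{j-1}s}/4\bigr)^2+e^{-2^js}/8=e^{-2^js}/4 .
\]
A union bound over the $J$-sets, each of which has $2^J$ elements, finishes the proof.
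\end{proof}

\begin{prop}\label{prop:master}
Let $0<\lambda<\kappa$, $0<\theta<1-\lambda/\kappa$ and $0<\epsilon<1$.
There is $C_0$ such that
\[
\Pr\{F_n>e^{-\lambda n}\}\le e^{-(1-\epsilon)t}
\quad\text{whenever}\quad C_0\le t\le n/C_0\ \text{ and }\ \cL(t)\le\theta n .
\]
\end{prop}

\begin{proof}
Choose $\kappa'\in(\lambda,\kappa)$ with $\theta':=1-\lambda/\kappa'>\theta$.
Call a block $I$ of length $\ell$ \emph{bad} if $\cn(\Phi_I)>e^{-\kappa'\ell}$.
By Lemma~\ref{lem:PW}(B), the probability $p_\ell$ of this event tends to zero.
Consider the first $N=\lfloor n/\ell\rfloor$ blocks of $[1,n]$.
If $F_n>e^{-\lambda n}$, then Theorem~\ref{thmA} and submultiplicativity show that fewer than $\lambda n/(\kappa'\ell)$ of them are good.
Therefore
\begin{equation}\label{eq:manybad}
F_n>e^{-\lambda n}\quad\Longrightarrow\quad\#\{\text{bad blocks}\}>\theta'n/\ell-1 .
\end{equation}

Choose $s_0\ge1$ so large that $4/s_0\le\theta'-\theta$ and $(1+\ln s)/s\le\epsilon$ for all $s\ge s_0$.
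Choose $C_0\ge s_0$ so large that $p_\ell\le e^{-2s_0}/4$ for all $\ell\ge C_0$.
Given $t$ and $n$ as in the statement, write $t=2^Js$ with $J\ge0$ and $s\in[s_0,2s_0)$, and take
\[
\ell=\lceil n/t\rceil,\qquad r_j=\lceil Q(2^js)/\ell\rceil .
\]
Then $C_0\le\ell\le2n/t$ and $N\le t$, and Lemma~\ref{lem:count} applies to the bad blocks.
We have $m_J=2^J+\sum_{j=1}^J2^{J-j}r_j\le2^{J+1}-1+\cL(t)/\ell$, so
\[
\ell(m_J+1)\le4n/s+\theta n\le\theta'n .
\]
By \eqref{eq:manybad}, the event $F_n>e^{-\lambda n}$ forces at least $m_J$ bad blocks.
Since $N/2^J\le s$, its probability is at most
\[
\binom N{2^J}e^{-t}\le(es)^{t/s}e^{-t}\le e^{-(1-\epsilon)t}. \qedhere
\]
\end{proof}

\subsection{Arbitrary Profiles -- Theorem~\ref{thmB}}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Write $H_n=H_n[g_*]$.
Since $g_*$ is nondecreasing, $H_n\le\min\{n,g_*(n)\}$.
Fix $\theta\in(0,1-\lambda/\kappa)$, and take $C_0$ from Proposition~\ref{prop:master} with $\epsilon=\frac12$.
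Let $c_0=\min\{\theta/8,1/C_0\}$ and $t=c_0H_n$.

Suppose $t\ge C_0$.
For $1\le s\le t$ we have $s+\ln8<4s\le g_*(n)$, and hence
\[
Q(s)\le1+\#\{m\le n:g_*(m)<4s\}.
\]
Put $t_j=t/2^j$.
Summing geometric series,
\[
\frac{\cL(t)}t=\sum_{j:\,t_j\ge1}\frac{Q(t_j)}{t_j}\le2+\sum_{m=1}^n\frac8{g_*(m)}\le\frac{8n}{H_n}.
\]
Thus $\cL(t)\le\theta n$ and $t\le n/C_0$, and the proposition gives the bound $e^{-t/2}$.
The case $t<C_0$ is covered by the prefactor $C=e^{C_0/2}$.
If $\sum_n1/\ln(1/\alpha_n)<\infty$, then $H_n/n$ is bounded below, so the bound is exponential.

Now suppose $\rho_n\to0$.
Shao's moment inequality \cite[Theorem 1.1]{Sha} implies the following.
If $(Y_i)$ is stationary, centered and bounded, its maximal correlation coefficients $\rho^Y_m$ tend to zero, and $p\ge2$, then there is $K$ such that
\[
\E\Bigl|\sum_{i=1}^NY_i\Bigr|^p\le KN^{p/2}\exp\Bigl(K\sum_{0\le i\le\log_2N}(\rho^Y_{2^i})^{2/p}\Bigr)=N^{p/2+o(1)} .
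\]
In the notation of the preceding proof, fix $\ell$ with $p_\ell<\theta'/2$, and let $Y_i$ be the centered indicator that block $i$ is bad.
For large $n$, \eqref{eq:manybad} shows that $F_n>e^{-\lambda n}$ forces $\sum_{i\le N}Y_i\ge\theta'N/4$.
By Markov's inequality this has probability at most $N^{-p/2+o(1)}$, and $p$ is arbitrary.
\end{proof}

\subsection{Regular Profiles -- Theorem~\ref{thmC}}

We replace $\cL$ by a convex function, which will also govern the examples.
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:scale}
Let $g$ be a regular profile of index $\gamma$, and let $q=g^{-1}$.
There is a convex increasing bijection $L$ of $[0,\infty)$, regularly varying of index $1/\gamma$, such that, as $t,n\to\infty$,
\[
L(t)-2L(t/2)\sim q(t),\qquad\frac{L(t)}t\to\infty,\qquad\frac{q(t)}{L(t)}\to1-2^{1-1/\gamma},\qquad L^{-1}(n)\sim a_\gamma H_n[g].
\]
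\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Fix $\theta$ and $\epsilon$ as in Proposition~\ref{prop:master}.
For large $s$ we have $Q(s)\le q(s+\ln8)+1\sim q(s)$.
Hence there is $T$ such that $Q(s)\le(1+\epsilon)[L(s)-2L(s/2)]$ for $s\ge T$.
The terms of $\cL(t)$ with $t/2^j\ge T$ are then bounded by a telescoping sum, which gives
\[
\cL(t)\le(1+\epsilon)L(t)+2Q(T)t .
\]
Take $t=L^{-1}(\theta n/(1+2\epsilon))$.
Then $t\to\infty$, $t=o(n)$, and $\cL(t)\le\theta n$ for large $n$, so the proposition applies.
By regular variation,
\[
t\sim\Bigl(\frac\theta{1+2\epsilon}\Bigr)^\gamma a_\gamma H_n[g].
\]
Letting $\epsilon\downarrow0$ and $\theta\uparrow1-\lambda/\kappa$ proves the first assertion.
For the second, $F_n\le1$ gives $\E F_n\le e^{-\lambda n}+\Pr\{F_n>e^{-\lambda n}\}$.
Use $H_n[g]=o(n)$ and let $\lambda\downarrow0$.
\end{proof}

\begin{remark}
This section uses only that correlations are bounded by a submultiplicative, $[0,1]$-valued function of the tensors in the gap, with exponent $-\kappa$.
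The trace-Dobrushin coefficient of \cite{Pat} has these properties up to a factor $4$, which is absorbed by slightly increasing $\lambda$.
Theorems~\ref{thmB} and~\ref{thmC} therefore also hold in that trace-preserving setting without strict positivity, with $-\kappa$ the trace-Dobrushin exponent.
\end{remark}

\section{Random MPS Attaining the Bounds}

To prove Theorem~\ref{thmD}, we build a stationary $\{0,1\}$-valued process with very likely long runs of zeros.
Simply planting such runs would spoil the mixing rate, because a run is visible on both sides of a gap that it covers.
We therefore add each run together with a signed correction, chosen so that their sum disappears when a long enough gap is integrated out.
The main task is to show that the resulting measure is positive.

\subsection{A Signed Expansion}

Take $q$ and $L$ from Lemma~\ref{lem:scale}, and put $t_n=L^{-1}(n)$ and $u_n=q(t_n)$.
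These sequences are regularly varying, with
\[
t_n=n^{\gamma+o(1)},\qquad u_n=n^{1+o(1)},\qquad\lim u_n/n<1 .
\]
Fix $0<\delta<\min\{\epsilon/6,1/3\}$ so small that $(1+2\delta)u_n\le n$ for large $n$.
Write $\chi=1-2^{-\gamma}$, and fix an integer $M\ge3$ so large that
\begin{equation}\label{eq:M}
(1+1/M)^2(1+2\delta)<1+3\delta,\qquad(1+6\delta)\bigl(\chi-(2/M)^\gamma\bigr)\ge(1+5\delta)\chi .
\end{equation}
Define
\[
h=(1+6\delta)L^{-1},\qquad k_n=\Bigl\lfloor\frac{Mn}{(1+2\delta)u_n}\Bigr\rfloor,\qquad b_n=\lceil n/k_n\rceil .
\]
The function $h$ is increasing and concave with $h(0)=0$, and $k_n=n^{o(1)}$.
Finally, fix an integer $n_0\ge3$, large enough for the finitely many requirements below.
None of the objects just defined depends on $n_0$.
For $n\ge n_0$ we may assume $k_n\ge M$ and, by \eqref{eq:M},
\begin{equation}\label{eq:cells}
M\lfloor n/k_n\rfloor\ge(1+\delta)u_n,\qquad(M+1)b_n\le(1+3\delta)u_n .
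\end{equation}

\paragraph{Cells and Windows}
Call an interval $I\subset\Z$ \emph{long} if $n=|I|\ge n_0$.
Divide it into $k=k_n$ consecutive \emph{cells} of lengths $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$, by a rule depending only on $n$.
The \emph{windows} of $I$ are its first cell, its last cell, and the unions of $M$ consecutive cells.
There are $k-M+3\le k$ windows.
For a set $\cW$ of windows, let $S(\cW)$ be the set of cells they cover.

For any set $S$ of cells, the \emph{runs} of $S$ are the maximal intervals $R_1,\dots,R_r$ of $I$ not covered by $S$.
Put $\hat h(S)=\sum_ih(|R_i|)$.
In particular, $\hat h(\emptyset)=h(n)$.

\begin{lemma}\label{lem:slack}
If $n_0$ is large enough, then for every long interval of length $n$ and every $\cW\ne\emptyset$,
\[
\hat h(S(\cW))\le h(n)-(3k_n+1)\ln2-3\ln n .
\]
\end{lemma}

\begin{proof}
Write $t=t_n$ and $u=u_n$.
By convexity and regular variation, the slope of $L$ on $[0,t]$ is at most $L(2t)/t\le Kn/t$, with $K$ independent of $n$.
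Hence
\begin{equation}\label{eq:slope}
h(y-z)\le h(y)-\frac{zt}{Kn}\qquad(0\le z\le y\le n).
\end{equation}
Let $r$ be the number of runs.
Suppose first that $r\le1$.
At least one cell is covered, and it has at least $u/M$ sites.
So $\hat h(S(\cW))\le h(n)-ut/(KMn)$.

Suppose next that $r\ge2$.
The covered interval between two consecutive runs contains neither end cell, so it contains a window of $M$ cells.
By \eqref{eq:cells} it has at least $w=(1+\delta)u$ sites.
Concavity of $h$ gives
\[
\hat h(S(\cW))\le\psi(r):=r\,h\Bigl(\frac{n-(r-1)w}r\Bigr).
\]
The function $\psi$ is concave on $[1,1+n/w]$, because $(r,y)\mapsto rh(y/r)$ is jointly concave.
Also $\psi(1)=h(n)$.
By Lemma~\ref{lem:scale}, $n=2L(t/2)+(1+o(1))u$, so $(n-w)/2\le L(t/2)-\delta u/3$ for large $n$.
Since $2h(L(t/2))=h(n)$, \eqref{eq:slope} yields
\[
\psi(2)\le h(n)-\frac{2\delta ut}{3Kn}.
\]
In particular $\psi(2)<\psi(1)$, and concavity gives $\psi(r)\le\psi(2)$.

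In both cases we gain a fixed multiple of $ut/n=n^{\gamma+o(1)}$.
This eventually exceeds $(3k_n+1)\ln2+3\ln n=n^{o(1)}$.
\end{proof}

\paragraph{Finite-Volume Measures}
Let $\pi$ be the law on $\{0,1\}$ with $\pi(1)=1/(2n_0)$.
Let $\zero_J$ be the point mass at the all-zero configuration on an interval $J$.
By recursion on length, define signed measures $\nu_I$ on $\{0,1\}^I$ for long intervals $I$, and $P_\Lambda$ on $\{0,1\}^\Lambda$ for all finite intervals $\Lambda$:
\begin{gather}
\sigma_S=\bigotimes_{C\in S}P_C\otimes\bigotimes_{C\notin S}\zero_C,\qquad
\nu_I=e^{-h(|I|)}\sum_{\cW}(-1)^{|\cW|}\sigma_{S(\cW)},\label{eq:nu}\\
P_\Lambda=\sum_{\mathcal I}\ \bigotimes_{I\in\mathcal I}\nu_I\otimes\pi^{\otimes(\Lambda\setminus\bigcup\mathcal I)} .\label{eq:P}
\end{gather}
Here $C$ ranges over the cells of $I$, and $\cW$ over all sets of windows of $I$.
The index $\mathcal I$ ranges over all families of pairwise disjoint long subintervals of $\Lambda$, including the empty family.
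The recursion is well founded because the cells of $I$ are shorter than $I$.

By induction on length, every $P_\Lambda$ has total mass one, and
\begin{equation}\label{eq:cancel}
\text{summing $\nu_I$ over the coordinates in any one window $W$ gives zero.}
\end{equation}
Indeed, for $W\notin\cW$ the measures $\sigma_{S(\cW)}$ and $\sigma_{S(\cW\cup\{W\})}$ have the same factors outside $W$, and their factors inside $W$ have mass one.
They enter \eqref{eq:nu} with opposite signs.
This proves \eqref{eq:cancel}, and then only the empty family contributes to the mass of \eqref{eq:P}.

\subsection{Positivity}

For $I\subset\Lambda$, let $\Lambda^-$ and $\Lambda^+$ be the possibly empty parts of $\Lambda$ to the left and right of $I$.
For a set $S$ of cells of $I$, write $\tilde\sigma_S=P_{\Lambda^-}\otimes\sigma_S\otimes P_{\Lambda^+}$.
An interval \emph{crosses} the bond $(j,j+1)$ if it contains both sites.
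Inequalities between measures are pointwise.

\begin{lemma}\label{lem:positive}
Every $P_\Lambda$ is a probability measure.
If $\Lambda$ is cut into consecutive intervals $\Lambda_0,\dots,\Lambda_s$, then
\begin{equation}\label{eq:cut}
P_\Lambda\ge2^{-s}P_{\Lambda_0}\otimes\dots\otimes P_{\Lambda_s}.
\end{equation}
For every finite interval $J$,
\begin{equation}\label{eq:hole}
P_J\ge\tfrac12e^{-h(|J|)}\zero_J .
\end{equation}
For every set $S$ of cells of a long interval $I\subset\Lambda$ of length $n$,
\begin{equation}\label{eq:dominate}
\tilde\sigma_S\le2^{2k_n+1}e^{\hat h(S)}P_\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
We adapt the deletion induction used for the Lov\'asz local lemma and for polymer gases; see \cite{SS} for the arguments of Shearer and Dobrushin.
Call a family $\Gamma$ of long subintervals of $\Lambda$ \emph{hereditary} if it contains every long subinterval of each of its members.
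For an interval $\Lambda'\subset\Lambda$, let $P_{\Lambda'}^\Gamma$ be the sum \eqref{eq:P} on $\Lambda'$ restricted to $\mathcal I\subset\Gamma$.
We prove by induction on $|\Gamma|$, for all $\Lambda$ at once, that $P^\Gamma_\Lambda\ge0$ and that
\begin{equation}\label{eq:induct}
P_\Lambda^\Gamma\ge(1-n^{-3})P_\Lambda^{\Gamma\setminus\{I\}}+e^{-h(n)}P^\Gamma_{\Lambda^-}\otimes\zero_I\otimes P^\Gamma_{\Lambda^+}
\end{equation}
whenever $I\in\Gamma$ is maximal under inclusion and $n=|I|$.
For $\Gamma=\emptyset$ the measure is $\pi^{\otimes\Lambda}$.
Assume the claim for all hereditary families with at most $N$ members.

\medskip\noindent\emph{Step 1: two consequences of the hypothesis.}
Let $|\Gamma|\le N$, and fix $s$ bonds.
Delete the members of $\Gamma$ that cross one of them, in order of decreasing length.
Each is maximal when deleted, so the family stays hereditary and \eqref{eq:induct} applies.
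At most $n$ intervals of length $n$ cross a given bond, and
\[
\prod_{n\ge n_0}(1-n^{-3})^n\ge1-\sum_{n\ge3}n^{-2}\ge\tfrac12 .
\]
After the deletions the measure factorizes over the pieces.
Thus \eqref{eq:cut} holds for the measures $P^\Gamma$.

Next, \eqref{eq:hole} holds for each $J$ with at most $N$ long subintervals.
If $J$ is long, use \eqref{eq:induct} with $\Lambda=I=J$.
Otherwise $P_J=\pi^{\otimes J}$, which gives the zero configuration mass at least $1-|J|/(2n_0)\ge\frac12$.

\medskip\noindent\emph{Step 2: adding one interval.}
Let $|\Gamma|=N+1$, let $I\in\Gamma$ be maximal of length $n$, and put $\Gamma'=\Gamma\setminus\{I\}$ and $k=k_n$.
Separating the families that contain $I$ gives
\begin{equation}\label{eq:delete}
P^\Gamma_\Lambda=P_\Lambda^{\Gamma'}+P^{\Gamma'}_{\Lambda^-}\otimes\nu_I\otimes P^{\Gamma'}_{\Lambda^+},
\qquad P^{\Gamma'}_{\Lambda^\pm}=P^\Gamma_{\Lambda^\pm}\ge0 .
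\end{equation}
If $J\subsetneq I$ is an interval, all its long subintervals belong to $\Gamma'$.
Hence $P_J^{\Gamma'}=P_J$, and this measure is nonnegative and satisfies \eqref{eq:hole}.
In particular, each $\sigma_S$ is a probability measure.

Let $S\ne\emptyset$.
Cut $\Lambda$ into $\Lambda^\pm$, the cells in $S$, and the runs of $S$.
There are at most $k+1$ cuts and at most $k$ runs.
Step 1, applied to $\Gamma'$ and to each run, gives
\begin{equation}\label{eq:dominate2}
P^{\Gamma'}_{\Lambda^-}\otimes\sigma_S\otimes P^{\Gamma'}_{\Lambda^+}\le2^{2k+1}e^{\hat h(S)}P_\Lambda^{\Gamma'} .
\end{equation}
Insert \eqref{eq:nu} into \eqref{eq:delete}.
The term $\cW=\emptyset$ is the last term of \eqref{eq:induct}.
There are at most $2^k$ other terms.
By \eqref{eq:dominate2} and Lemma~\ref{lem:slack}, their absolute values sum to at most
\[
2^{3k+1}\max_{\cW\ne\emptyset}e^{\hat h(S(\cW))-h(n)}P_\Lambda^{\Gamma'}\le n^{-3}P_\Lambda^{\Gamma'} .
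\]
This proves \eqref{eq:induct}, and hence $P^\Gamma_\Lambda\ge0$.

The induction is complete, so Step 1 gives \eqref{eq:cut} and \eqref{eq:hole} in general.
The cutting argument used for \eqref{eq:dominate2} then gives \eqref{eq:dominate} for every $S$.
\end{proof}

\subsection{The Stationary Process and Its Mixing Coefficients}

Write $\|\cdot\|_1$ for the sum of the absolute values of the masses of a signed measure.
By Lemma~\ref{lem:positive}, $\|\nu_I\|_1\le2^{k_n}e^{-h(n)}$ when $|I|=n$.
If a bond divides $\Lambda$ into $\Lambda_0$ and $\Lambda_1$, then at most one member of a disjoint family crosses it.
Hence
\begin{equation}\label{eq:bond}
P_\Lambda=P_{\Lambda_0}\otimes P_{\Lambda_1}+\sum_{I}P_{\Lambda^-}\otimes\nu_I\otimes P_{\Lambda^+},
\end{equation}
where the sum is over the long $I\subset\Lambda$ crossing that bond.

Fix a finite set $V$ at distance at least $r$ from the bond.
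A term of the sum with $I\cap V=\emptyset$ has zero marginal on $V$.
The remaining terms have total norm at most $\sum_{n\ge\max\{r,n_0\}}n2^{k_n}e^{-h(n)}$, which tends to zero as $r\to\infty$.
Applying this at both ends of an interval inside a larger one shows that the $V$-marginals of $P_\Lambda$ are Cauchy as $\Lambda\uparrow\Z$.
Their limits define a process $(X_i)_{i\in\Z}$, whose law we denote by $\Pr$.
It is stationary because the construction commutes with translations.

\begin{lemma}\label{lem:mixing}
If $n_0$ is large enough, the process $(X_i)$ satisfies $\beta_m\le e^{-g(m)}$ and $\rho_m\le e^{-\chi g(m)}$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Both coefficients are suprema of their versions for finitely many coordinates.
It therefore suffices to prove the bounds under $P=P_\Lambda$, uniformly in $\Lambda\supset[0,m]$.
Apply \eqref{eq:bond} at the bond $(j,j+1)$ with $j=\lfloor m/2\rfloor$, and put $P'=P_{\Lambda_0}\otimes P_{\Lambda_1}$.

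\medskip\noindent\emph{Step 1: the terms that survive the gap.}
Let $I$ cross this bond, let $n=|I|$, and suppose $m>(M+1)b_n$.
We claim that the gap $[1,m-1]$ contains a window of $I$.
If $I$ contains the gap, then the gap has at least $(M+1)b_n$ sites and so contains $M$ consecutive cells.
Otherwise an endpoint of $I$ lies in the gap.
The gap has at least $b_n$ sites on each side of the bond, so it contains the corresponding end cell.

By \eqref{eq:cancel}, such an $I$ contributes nothing once the gap is integrated out.
By \eqref{eq:cells}, the surviving intervals have $m\le(1+3\delta)u_n$.
Since $g(u_n)=t_n$ and $\gamma\le1$, for large $n_0$ they satisfy
\begin{equation}\label{eq:survive}
g(m)\le(1+4\delta)t_n .
\end{equation}

\medskip\noindent\emph{Step 2: the coefficient $\beta_m$.}
By \eqref{eq:survive}, the marginals of $P$ and $P'$ outside the gap differ in norm by at most
\[
e^{-g(m)}\sum_{n\ge n_0}n2^{k_n}e^{-2\delta t_n}\le\tfrac12e^{-g(m)}
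\]
for large $n_0$.
A joint law within $\eta$ of some product law is within $3\eta$ of the product of its own marginals.
Hence $\beta_m\le\frac34e^{-g(m)}$.

\medskip\noindent\emph{Step 3: the coefficient $\rho_m$.}
Let $f$ depend on the sites $\le0$ and $f'$ on the sites $\ge m$.
Suppose both have mean zero and norm one in $L^2(P)$.
Put $\bar f=f-P'(f)$.
Since $P'\le2P$ by \eqref{eq:cut}, we have $\|\bar f\|_{L^2(P)}\le1+\sqrt2$.
Moreover $P(ff')=P(\bar ff')$ and $P'(\bar ff')=0$.
Thus
\begin{equation}\label{eq:cov}
|P(ff')|\le\sum_{I\text{ surviving}}e^{-h(|I|)}\sum_\cW|\tilde\sigma_{S(\cW)}(\bar ff')| .
\end{equation}

Fix a term, with $n=|I|$ and $S=S(\cW)$, and let $C_*$ be the cell containing $j$.
Obtain $S_-$ from $S$ by adding all cells to the right of $C_*$, and $S_+$ by adding all cells to its left.
Then $\tilde\sigma_S$ agrees with $\tilde\sigma_{S_-}$ on the sites $\le0$ and with $\tilde\sigma_{S_+}$ on the sites $\ge m$.
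Cauchy--Schwarz and \eqref{eq:dominate} give
\[
|\tilde\sigma_S(\bar ff')|\le\tilde\sigma_{S_-}(\bar f^2)^{1/2}\,\tilde\sigma_{S_+}(f'^2)^{1/2}
\le5\cdot4^{k_n}e^{(\hat h(S_-)+\hat h(S_+))/2}.
\]
Together, the runs of $S_-$ and $S_+$ are those of $S$, except that a run containing $C_*$ is split into two parts overlapping in $C_*$.
Since $h$ is subadditive,
\[
\hat h(S_-)+\hat h(S_+)\le\hat h(S)+\max_{x,y\ge0,\ x+y\le n}\bigl[h(x)+h(y)-h(x+y)\bigr]+h(b_n).
\]
Here $\hat h(S)\le h(n)$ by Lemma~\ref{lem:slack}, and $b_n\le2n/M$ by \eqref{eq:cells}.
Also $h(sn)/h(n)\to s^\gamma$ uniformly for $s\in[0,1]$, so the maximum equals $(2^{1-\gamma}-1+o(1))h(n)$.
For large $n_0$, \eqref{eq:M} and \eqref{eq:survive} now give
\[
h(n)-\tfrac12\bigl(\hat h(S_-)+\hat h(S_+)\bigr)\ge\bigl(\chi-(2/M)^\gamma\bigr)h(n)\ge(1+5\delta)\chi t_n\ge\chi g(m)+\chi\delta t_n .
\]
Therefore \eqref{eq:cov} is at most $e^{-\chi g(m)}\sum_{n\ge n_0}5n8^{k_n}e^{-\chi\delta t_n}$.
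The last series is at most one for large $n_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmD}}

\emph{Step 1: the tensors.}
By Lemma~\ref{lem:mixing}, $(X_i)$ is ergodic.
Cutting on both sides of the origin in \eqref{eq:cut} shows that $\bar x:=\E X_0\ge1/(8n_0)>0$.
Let $\mathsf s_0=\Id$, let $\mathsf s_1,\mathsf s_2,\mathsf s_3$ be the Pauli matrices, and label the physical basis by $0,\dots,3$.
Define
\[
A^{(i)}_p=\sqrt{w_p(X_i)}\,\mathsf s_p,\qquad
w(0)=(\tfrac12,0,0,\tfrac12),\qquad w(1)=(\tfrac58,\tfrac18,\tfrac18,\tfrac18).
\]
The tensor sequence has the mixing coefficients of $(X_i)$.
Both transfer maps are unital and trace preserving, so Assumption~\ref{as1} holds.
They multiply $(\mathsf s_1,\mathsf s_2,\mathsf s_3)$ by $(0,0,1)$ and by $(\frac12,\frac12,\frac12)$, respectively.

Put $\Sigma_n=X_1+\dots+X_n$.
For every state $Y$,
\[
(1-2^{-\Sigma_n})\,\Id/2\le\Phi_{[1,n]}(Y)\le(1+2^{-\Sigma_n})\,\Id/2 .
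\]
Since $\Sigma_n/n\to\bar x>0$, Assumption~\ref{as2} holds.
The observation at \eqref{eq:sandwich} gives $\cn(\Phi_{[1,n]})\le2\cdot2^{-\Sigma_n}$.
The boundary states are $Z_i=Z'_i=\Id/2$, because the maps and their adjoints fix $\Id$.

\medskip\noindent\emph{Step 2: the two-point function.}
Take $O=|0\rangle\langle3|+|3\rangle\langle0|$.
Its transfer map at site $i$ is $Y\mapsto\frac12v_i(\mathsf s_3Y+Y\mathsf s_3)$, where $v_i=2\sqrt{w_0(X_i)w_3(X_i)}\ge\sqrt5/4$.
This map sends $\Id$ to $v_i\mathsf s_3$ and $\mathsf s_3$ to $v_i\Id$.
Hence $\cT(O_i)=0$, and
\begin{equation}\label{eq:fn}
f_n=v_0v_{n+1}2^{-\Sigma_n}\ge\tfrac5{16}\,2^{-\Sigma_n}.
\end{equation}
Since $f_n\le\cn(\Phi_{[1,n]})\le2\cdot2^{-\Sigma_n}$, we conclude that $\kappa=\bar x\ln2$.

\medskip\noindent\emph{Step 3: the rare event.}
Let $\lambda\in(0,\kappa)$ and $\theta\in(1-\lambda/\kappa,1)$.
Choose $x'>\bar x$ with $x'(1-\theta)\ln2<\lambda$.
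Put $\ell=\lceil\theta n\rceil$, and let $E$ be the event $\Sigma_n-\Sigma_\ell>x'(n-\ell)$.
By the ergodic theorem, $\Pr(E)\to0$.
For $N\ge n$, \eqref{eq:cut} and \eqref{eq:hole} give
\[
P_{[-N,N]}\ge\tfrac18e^{-h(\ell)}P_{[-N,0]}\otimes\zero_{[1,\ell]}\otimes P_{[\ell+1,N]},
\qquad P_{[\ell+1,N]}(E)\le2P_{[-N,N]}(E).
\]
Letting $N\to\infty$, we obtain
\[
\Pr(\{\Sigma_\ell=0\}\setminus E)\ge\tfrac18e^{-h(\ell)}(1-2\Pr(E)).
\]
On this event $\Sigma_n\le x'(1-\theta)n$, so \eqref{eq:fn} gives $f_n>e^{-\lambda n}$ for large $n$.
By Lemma~\ref{lem:scale}, $h(\ell)\sim(1+6\delta)\theta^\gamma a_\gamma H_n[g]$.
Since $6\delta<\epsilon$, letting $\theta\downarrow1-\lambda/\kappa$ proves the first lower bound.
The same two cuts give
\begin{equation}\label{eq:run}
\Pr\{\Sigma_n=0\}\ge\tfrac18e^{-h(n)},
\end{equation}
which together with \eqref{eq:fn} proves the lower bound on $\E f_n$. \qed

\begin{remark}
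Take $g(n)=cn$.
By \eqref{eq:run}, the bounded stationary process $(X_i)$, which is exponentially $\beta$- and $\rho$-mixing, satisfies
\[
\Pr\{|\Sigma_n-\E\Sigma_n|\ge\bar xn\}\ge\exp\{-(1+\epsilon)\,cn/\log_2n\}
\]
for large $n$.
Hence the logarithmic factors in \cite[Theorem 1 and Corollary 12]{MPR09} cannot be replaced by any factor that is $o(\ln n)$.
This differs from the failure of the large deviation principle for $\varphi$-mixing sequences found in \cite{BD}.
For those sequences, deviations of bounded averages remain exponentially unlikely \cite{BS}.
\end{remark}

\appendix
\section{The Convex Scale Function}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
We use the standard results on regular variation in \cite[\S1.5]{BGT}: uniform convergence, Potter's bounds, inversion, and Karamata's theorem.
The function $q$ is regularly varying of index $1/\gamma$.
Let $c_\gamma^{-1}=\int_{1/2}^1v^{1/\gamma-2}\,dv$.
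Set $L(t)=t$ for $t\le1$, and
\[
L(t)=t+c_\gamma t\int_1^t\frac{q(s)}{s^2}\,ds\qquad(t\ge1).
\]
For $t>1$, integration by parts gives $L'(t)=1+c_\gamma\bigl(q(1)+\int_1^ts^{-1}dq(s)\bigr)$.
This is nondecreasing and at least one, so $L$ is a convex increasing bijection.
For $t\ge2$,
\[
L(t)-2L(t/2)=c_\gamma\int_{1/2}^1q(tv)v^{-2}\,dv\sim q(t).
\]

\medskip\noindent\emph{The case $\gamma<1$.}
Here $c_\gamma=(1/\gamma-1)/(1-2^{1-1/\gamma})$.
Karamata's theorem gives
\[
L(t)\sim\frac{q(t)}{1-2^{1-1/\gamma}},\qquad H_n[g]\sim(1-\gamma)g(n).
\]
Thus $L$ is regularly varying of index $1/\gamma>1$, and $L^{-1}(n)\sim(1-2^{1-1/\gamma})^\gamma g(n)\sim a_\gamma H_n[g]$.

\medskip\noindent\emph{The case $\gamma=1$.}
Here $c_1=1/\ln2$.
Let $G(x)=1+\int_1^xdy/g(y)$.
Then $G(x)\to\infty$ and $H_n[g]\sim n/G(n)$.
By Karamata's theorem, $G$ is slowly varying and $x/g(x)=o(G(x))$.
Write $u=q(t)$ and $x=L(t)$.
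Integration by parts gives
\[
\int_1^t\frac{q(s)}{s^2}\,ds=G(u)-\frac u{g(u)}+O(1)\sim G(u).
\]
Hence $x\sim tG(u)/\ln2$.
It follows that $L$ is regularly varying of index one, that $L(t)/t\to\infty$, and that $u/x\to0$.

It remains to replace $G(u)$ by $G(x)$.
For large $u$ and $y\ge u$, Potter's bounds give $g(y)\ge\frac12t\sqrt{y/u}$.
Therefore
\[
0\le G(x)-G(u)\le\frac{4\sqrt{ux}}t=\frac{4x}t\sqrt{\frac ux}=o(G(u)).
\]
Thus $t\sim x\ln2/G(x)$, which says that $L^{-1}(n)\sim a_1H_n[g]$.
\end{proof}

\begin{thebibliography}{EMRS26}

\bibitem[BGT87]{BGT}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem[Bra05]{Bra}
R.~C. Bradley, Basic properties of strong mixing conditions. A survey and some open questions, \emph{Probab. Surveys} 2 (2005).

\bibitem[BD96]{BD}
W.~Bryc and A.~Dembo, Large deviations and strong mixing, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 32 (1996).

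\bibitem[BS93]{BS}
W.~Bryc and W.~Smolenski, On the convergence of averages of mixing sequences, \emph{J. Theoret. Probab.} 6 (1993).

\bibitem[EMRS26]{EMRS}
O.~Ekblad, E.~Moreno-Nadales, E.~B. Roon and J.~H. Schenker, Parent Hamiltonians of ergodic matrix product states, arXiv:2607.01446.

\bibitem[FNW92]{FNW}
M.~Fannes, B.~Nachtergaele and R.~F. Werner, Finitely correlated states on quantum spin chains, \emph{Comm. Math. Phys.} 144 (1992).

\bibitem[LP22]{LP}
C.~Lancien and D.~P\'erez-Garc\'ia, Correlation length in random MPS and PEPS, \emph{Ann. Henri Poincar\'e} 23 (2022).

\bibitem[MPR09]{MPR09}
F.~Merlev\`ede, M.~Peligrad and E.~Rio, Bernstein inequality and moderate deviations under strong mixing conditions, in \emph{High Dimensional Probability V}, IMS Collections 5 (2009), 273--292; arXiv:1202.4777.

\bibitem[MPR11]{MPR11}
F.~Merlev\`ede, M.~Peligrad and E.~Rio, A Bernstein type inequality and moderate deviations for weakly dependent sequences, \emph{Probab. Theory Related Fields} 151 (2011).

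\bibitem[MS22]{MS}
R.~Movassagh and J.~Schenker, An ergodic theorem for quantum processes with applications to matrix product states, \emph{Comm. Math. Phys.} 395 (2022).

\bibitem[Pat26]{Pat}
L.~Pathirana, Asymptotic replacement for quantum channel products with applications to inhomogeneous matrix product states, arXiv:2605.00157.

\bibitem[PW25]{PW}
L.~Pathirana and A.~H. Werner, Correlation lengths for stochastically generated matrix product states, arXiv:2510.07561.

\bibitem[SS05]{SS}
A.~D. Scott and A.~D. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma, \emph{J. Stat. Phys.} 118 (2005).

\bibitem[Sha95]{Sha}
Q.-M. Shao, Maximal inequalities for partial sums of $\rho$-mixing sequences, \emph{Ann. Probab.} 23 (1995).

\end{thebibliography}

\end{document}
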